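\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}

\title[Super Markov Numbers and Palindromic Double Dimer Covers]{Super Markov Numbers, Palindromic Double Dimer Covers, and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We replace Musiker's signed formula for super Markov numbers by a cancellation-free one: the soul counts the double dimer covers whose only cycle spells a palindrome. The formula extends to arbitrary initial $\lambda$-lengths and to every spin structure on the once-punctured torus. We also prove a sharp form of Aigner's inequalities for the souls, and show that no super Markov number arises from more than two slopes in $[0,1]$. Finally, we prove that the Uniqueness Conjecture holds for almost all slopes, with a power saving, even for the classical Markov numbers.
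\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0em}
\setlength{\parskip}{0.6em}

\section{Introduction}

In \cite{Mus}, G. Musiker studied the $\lambda$-lengths of arcs in the decorated super Teichm\"uller space \cite{PZ,HPZ} of the once-punctured torus. When the three initial arcs have $\lambda$-length $1$ and are oriented cyclically, the arc of slope $p/q$ yields the \emph{super Markov number} $SM_{p/q}=M_{p/q}+\hat M_{p/q}\,\sigma\theta$. Its body $M_{p/q}$ is a classical Markov number. Building on work with N. Ovenhouse and S. Zhang \cite{MOZ}, his main result \cite[Theorem 3.11]{Mus} expresses the soul $\hat M_{p/q}$ as a signed count of double dimer covers of a snake graph. He conjectured that no negative coefficient survives, asked for a subfamily of these covers that gives the soul without signs, and asked whether the souls obey Aigner's monotonicity inequalities \cite[Conjecture 5.1, Questions 5.2 and 5.4]{Mus}.

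L. Bittmann, P. Jouteur, E. Kantarc{\i} O\u{g}uz, M. Molander and E. Y{\i}ld{\i}r{\i}m \cite{BJKMY} have since proved the conjecture for initial $\lambda$-lengths equal to $1$. They view super Markov numbers as the $k$-Markov numbers of Y. Gyoda and K. Matsushita \cite{GM} at $k=\sigma\theta$. By the same substitution, weighted positivity can be extracted from the orbifold expansions of \cite{BK,BG}. Those expansions enumerate other objects, and do not say which double dimer covers survive. Our first result, Theorem \ref{thm:main}, answers this question: one keeps the covers whose single cycle encloses a palindrome. It holds with arbitrary weights and for all four spin structures.

We next turn to the ordering of the souls. Aigner's inequalities and their refinements are known for classical Markov numbers \cite{LLRS,McS,Gas}, and for $k$-Markov numbers with $k$ a fixed nonnegative integer \cite{Ban,BH}. The soul is a derivative at $k=0$, which those statements do not control. In Theorem \ref{thm:mono} we show that $\hat M_{p/q}$ increases whenever both $8q+7p$ and $5q+4p$ do. This contains the three inequalities Musiker asked for, and it fails on both boundary lines.

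In a third direction, we ask whether $SM_{p/q}$ determines $p/q\in[0,1]$. For the body alone this is Frobenius' Uniqueness Conjecture \cite{Aig}, which has been checked up to $10^{500000}$ \cite{TZ}. To our knowledge, no absolute bound on the multiplicity of a Markov number is known (see \cite{DLN} for recent multiplicity bounds), and the conjecture was not known for a set of slopes of density one. Theorem \ref{thm:two} shows that a super Markov number has multiplicity at most two. Theorem \ref{thm:almost} shows that among the roughly $(\log Y)^2$ slopes with $M_{p/q}\le Y$, all but $O((\log Y)^{2-1/80})$ are determined by the body alone. We do not prove uniqueness for all slopes, even in the super case.

Section \ref{sec:prelim} fixes conventions. The palindromic formula is stated in Section \ref{sec:formulas} and proved in Section \ref{sec:proof}. Sections \ref{sec:mono} and \ref{sec:unique} treat monotonicity and uniqueness, and Section \ref{sec:open} lists what remains open.

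\section{Preliminaries}\label{sec:prelim}

Arcs on the torus $(\R^2\setminus\Z^2)/\Z^2$ correspond to primitive vectors $v=(q,p)$ up to sign, and we index them either by $v$ or by the slope $t_v=p/q$. We write $q_v$ for the first coordinate of $v$. A \emph{Farey pair} is a pair $(a,b)$ of integer vectors with $\det(a,b)=1$. A flip exchanges the triangulations $\{a,b,a-b\}$ and $\{a,b,a+b\}$.

The initial arcs $(1,0)$, $(0,1)$, $(-1,1)$ have $\lambda$-lengths $x,y,z$. Their lifts triangulate the plane, with edges labeled $x,y,z$. The \emph{class} of $v$ is the label of the initial arc congruent to $v$ modulo $2$. A triangulation has one arc of each class, and a flip preserves classes.

In the super setting \cite{PZ}, the two triangles carry odd variables $\sigma,\theta$, and a spin structure is recorded by orienting the arcs. We use the conventions of \cite[Section 2]{Mus}. Let a quadrilateral have consecutive sides $s_1,\dots,s_4$ and diagonal $e$. Let $\theta$ belong to the triangle $s_1s_2e$, on the left of $e$, and $\sigma$ to the triangle on its right. The flip of $e$ to $e'$ is given by
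\begin{gather*}
ee'=s_1s_3+s_2s_4+\sqrt{s_1s_2s_3s_4}\,\sigma\theta,\\
\sigma'=\frac{\sigma\sqrt{s_2s_4}-\theta\sqrt{s_1s_3}}{\sqrt{s_1s_3+s_2s_4}},\qquad
\theta'=\frac{\theta\sqrt{s_2s_4}+\sigma\sqrt{s_1s_3}}{\sqrt{s_1s_3+s_2s_4}}.
\end{gather*}
Here $\sigma'$ belongs to the triangle $s_2s_3e'$, on the right of $e'$, and the orientation of $s_2$ is reversed.

For an arc $e$ of an oriented triangulation of the torus, let $k_e$ be the odd variable on its right times the one on its left. Then $k_x,k_y,k_z\in\{\pm\sigma\theta\}$, and any product of two of these vanishes. The cyclic orientation of \cite{Mus} has $k_x=k_y=k_z=\sigma\theta$. Let $k_v$ be the one of $k_x,k_y,k_z$ indexed by the class of $v$. The following goes back to \cite{HPZ}.

\begin{lemma}\label{lem:exchange}
Let $\kappa=(x^2+y^2+z^2+k_xyz+k_yzx+k_zxy)/(xyz)$. For every Farey pair $(a,b)$ and $c=a\pm b$, the super $\lambda$-lengths satisfy
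\begin{gather}
\lambda_a^2+\lambda_b^2+\lambda_c^2+k_a\lambda_b\lambda_c+k_b\lambda_c\lambda_a+k_c\lambda_a\lambda_b=\kappa\lambda_a\lambda_b\lambda_c,\label{eq:cubic}\\
\lambda_{a+b}+\lambda_{a-b}=\kappa\lambda_a\lambda_b-k_a\lambda_b-k_b\lambda_a.\label{eq:vieta}
\end{gather}
\end{lemma}

\begin{proof}
The flip formulas give $\sigma'\theta'=\sigma\theta$, so $k_{e'}=k_e$. On the torus $s_1=s_3$ and $s_2=s_4$. The variables on the two sides of $s_1$ change from $(\theta,\sigma)$ to $(\theta',\sigma')$. Those of $s_2$ change from $(\theta,\sigma)$ to $(\sigma',\theta')$, while $s_2$ is reversed. Hence $k$ depends only on the class, and
\[\lambda_{a+b}\lambda_{a-b}=\lambda_a^2+\lambda_b^2+k_{a+b}\lambda_a\lambda_b.\]
The right side is the constant term of \eqref{eq:cubic} as a quadratic in $\lambda_c$. So if \eqref{eq:cubic} holds before a flip, then it holds afterwards and \eqref{eq:vieta} holds too. It holds initially by the definition of $\kappa$.
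\end{proof}

Let $K=\{(q,p)\in\R^2:0\le p\le q\}$. We use the following properties of the Markov tree \cite[Chapter 3]{Aig}. For a Farey pair $(a,b)$ in $K$ we have $M_a\ne M_b$ and $M_{a-b}\le\max(M_a,M_b)$, so that
\begin{equation}\label{eq:double}
M_{a+b}=3M_aM_b-M_{a-b}\ge 2\max(M_a,M_b).
\end{equation}
Moreover, different Farey pairs in $K$ give different Markov triples. As $M_{a+b}$ is the larger root of the Markov equation, the set $\{M_a,M_b\}$ therefore determines the pair $(a,b)$.

\section{Formulas for Super Markov Numbers}\label{sec:formulas}

After cyclically renaming the initial arcs, every other arc has the form $v=(q,p)$ with $p,q\ge1$. Let $\gamma_v$ be the segment from $0$ to $v$, and let $e_1,\dots,e_n$ be the edges it crosses, where $n=2(p+q)-3$. Their labels form the \emph{snake word} $w_1\cdots w_n$, in which $w_i=z$ exactly when $i$ is odd. We order and weight the letters by
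\[x\prec z\prec y,\qquad \tau_x=z/y,\quad \tau_y=x/z,\quad \tau_z=y/x.\]

\subsection{A Matrix Formula}

Index rows and columns by $-1,+1$, in that order. Put $\one=(1,1)^T$ and, for each letter $s$,
\[
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
E_s^+=\begin{pmatrix}\tau_s^{-1}&k_s\\0&\tau_s\end{pmatrix},\quad
E_s^-=(E_s^+)^T.
\]
Let $U_i=U$ if $w_i\prec w_{i+1}$, and $U_i=U^T$ otherwise. Give $e_i$ the sign $\nu_i=+$ if its midpoint lies to the left of $\gamma_v$, and $\nu_i=-$ if it lies to the right. Only the middle edge has its midpoint on $\gamma_v$, and its label is the class of $v$. Giving that edge the sign $\pm$, define
\[A_v^\pm=E_{w_1}^{\nu_1}\,U_1\,E_{w_2}^{\nu_2}\cdots U_{n-1}\,E_{w_n}^{\nu_n}.\]
The next formula is a version of the known matrix and fence poset expansions for generalized Markov numbers \cite{GMS,BG}. We include a proof in our conventions.

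\begin{prop}\label{prop:matrix}
We have $\lambda_v=\frac{xy}{z}\,\one^TA_v^+\one$.
\end{prop}

\begin{proof}
The half-turn about $v/2$ reverses the sequence of edges and exchanges left and right. Thus $A_v^\pm=PE_s^\pm P^T$, where $\det P=1$ and $s$ is the class of $v$. Since $PJP^T=J$ for any $P$ of determinant $1$,
\begin{equation}\label{eq:sym}
A_v^-=(A_v^+)^T,\qquad A_v^+-A_v^-=k_vJ,\qquad A_v^\pm JA_v^\mp=J.
\end{equation}
Set $A^-_{(1,0)}=(U^TE_x^+U)^{-1}$ and $A^-_{(0,1)}=(UE_y^+U^T)^{-1}$, and let $A^+$ be the transposes. Then \eqref{eq:sym} holds for these two vectors too. Multiplying out gives
\[W:=U^TE_x^+UE_z^+UE_y^+U^T=\frac{\kappa xy}{z}\,\one\one^T-J .\]
We claim that for every Farey pair $(a,b)$ in the closed first quadrant,
\begin{equation}\label{eq:factor}
A_{a+b}^+=A_a^-\,W\,A_b^-.
\end{equation}
Consider the triangle with vertices $0,a,a+b$, which lies to the right of $\gamma_{a+b}$. No edge crosses both of its short sides, since edges lie on level sets of $q$, $p$ or $p+q$. So $\gamma_{a+b}$ crosses first the edges crossed by $\gamma_a$, then the edges $x,z,y$ issuing from $a$, and then the edges crossed by $a+\gamma_b$. If $a=(1,0)$ the first group and the edge $x$ are absent, and if $b=(0,1)$ the edge $y$ and the last group are absent. The two inverses above account for this.

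The triangle has area $1/2$, so its interior contains no point of $\frac12\Z^2$. The midpoint of each crossed edge is therefore either weakly left of the long side, or weakly right of a short side crossed by that edge. The edge has sign $+$ on both sides of \eqref{eq:factor} in the first case, and sign $-$ in the second. This proves the claim.

Put $F_v=\one^TA_v^\pm\one$. Direct calculation gives $\frac{xy}{z}F_v=\lambda_v$ for $v=(1,0),(0,1),(1,1)$. For every other $a+b$, equation \eqref{eq:factor} gives
\[F_{a+b}=\frac{\kappa xy}{z}F_aF_b-\one^TA_a^-JA_b^-\one,\]
and by \eqref{eq:sym},
\[A_a^-JA_b^-=A_a^+JA_b^++k_aA_b^++k_bA_a^-.\]
Either $b=a+c$ or $a=c+b$, with $c$ in the first quadrant. By \eqref{eq:sym} and \eqref{eq:factor}, the matrix $A_a^+JA_b^+$ equals $JWA_c^-$ in the first case and $A_c^-WJ$ in the second. Since $\one^TJW=\one^T$ and $WJ\one=\one$, both cases give
\[F_{a+b}=\frac{\kappa xy}{z}F_aF_b-k_aF_b-k_bF_a-F_c.\]
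The result follows from \eqref{eq:vieta} by induction.
\end{proof}

\subsection{A Cancellation-Free Combinatorial Formula}

The \emph{snake graph} $G_v$ of \cite[Section 3.2]{Mus} has one square tile for each letter of the snake word. The horizontal and vertical sides of a tile are labeled $(y,z)$ for the letter $x$, $(z,x)$ for the letter $y$, and $(y,x)$ for the letter $z$. Tile $i+1$ is placed east of tile $i$ if one of them is a $y$, and north of it if one of them is an $x$.

A \emph{double dimer cover} $D$ is a multiset of edges meeting each vertex twice. It consists of doubled edges and cycles, and each cycle encloses an interval of tiles. Its weight $\wt(D)$ is the product of the square roots of its edge labels, with multiplicity.

\begin{definition}
A double dimer cover $D$ of $G_v$ is \emph{palindromic} if it has exactly one cycle and the tiles inside that cycle spell a palindrome. Adjacent letters differ, so this palindrome has a central letter $c(D)$.
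\end{definition}

\begin{theorem}\label{thm:main}
For every spin structure on the once-punctured torus and all coprime $p,q\ge1$, the arc $v=(q,p)$ has super $\lambda$-length
\[
\lambda_v=\frac1{w_1w_2\cdots w_n}\Bigg(\sum_{D\text{ without cycles}}\wt(D)+\sum_{D\text{ palindromic}}k_{c(D)}\wt(D)\Bigg),
\]
and no two terms cancel. For the cyclic orientation all coefficients are positive, and $\hat M_{p/q}$ is the number of palindromic double dimer covers of $G_{p/q}$.
\end{theorem}

Musiker's formula counts every cover with a single cycle around an odd number of tiles, with sign $+$ when the two end tiles agree and $-$ otherwise. The palindromic covers form a subset of his positive terms.

\begin{example}
For $p/q=2/3$ the snake word is $zyzxzyz$. Cycles around one tile occur in $12+5+10+4+10+5+12=58$ covers. The two copies of $zyz$ give $5$ covers each, $zxz$ gives $4$, and $yzxzy$ and the whole word give $1$ each. The total is $74=\hat M_{2/3}$. The signed count $78-4$ of \cite{Mus} also includes $zyzxz$ and $zxzyz$ positively, and $yzx$ and $xzy$ negatively, with two covers each.
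\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first describe covers by heights, as in \cite{MOZ,MOSZ}. A \emph{height function} is a sequence $h\in\{-1,0,1\}^n$ with $h_i\le h_j$ whenever $|i-j|=1$ and $w_i\prec w_j$. Write $\tau^h=\prod_i\tau_{w_i}^{h_i}$.

\begin{lemma}\label{lem:height}
Double dimer covers $D$ of $G_v$ correspond bijectively to height functions $h$. The cycles of $D$ enclose the maximal runs of zeros of $h$, and $\wt(D)/(w_1\cdots w_n)=\frac{xy}{z}\tau^h$.
\end{lemma}

\begin{proof}
Let $D_0$ be the boundary cycle of $G_v$. For $w_i\ne z$, let $\chi_i$ be $+1$ on the vertical sides of tile $i$ and $-1$ on its horizontal sides. For $w_i=z$, use the opposite signs. Since $G_v$ is planar and bipartite, each integer function on edges with all vertex sums $2$ is uniquely $D_0+\sum h_i\chi_i$ with $h_i\in\Z$.

The edge between adjacent tiles with $w_i\prec w_j$ has multiplicity $h_j-h_i$, and a boundary edge of tile $i$ has multiplicity $1\pm h_i$. A tile with no larger neighboring letter has a boundary edge of multiplicity $1-h_i$, and a tile with no smaller one has a boundary edge of multiplicity $1+h_i$. Hence all multiplicities are nonnegative exactly when $h$ is a height function. The edges of odd multiplicity bound the union of the tiles with $h_i=0$.

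Adding $\chi_i$ multiplies the weight by $\tau_{w_i}$. Finally, $\wt(D_0)/(w_1\cdots w_n)$ equals $xy/z$ for the word $z$, and is unchanged when $xz$ or $yz$ is appended.
\end{proof}

The sign of an edge determines how the longest palindrome around it ends.

\begin{lemma}\label{lem:mismatch}
Suppose $\nu_i=+$, and let $w_{i-\rho}\cdots w_{i+\rho}$ be the longest palindrome centered at $i$. If $i+\rho<n$ then $w_{i+\rho+1}\succ w_{i+\rho}$, and if $i-\rho>1$ then $w_{i-\rho-1}\prec w_{i-\rho}$.
\end{lemma}

\begin{proof}
For the middle edge the palindrome is the whole word. Otherwise the midpoint $m$ of $e_i$ lies strictly left of $\gamma_v$. Let $\gamma_+$ be the part of $\gamma_v$ after $e_i$, and let $\gamma_-$ be the image of the part before $e_i$ under the half-turn about $m$. Both leave $e_i$ in direction $v$, with $\gamma_-$ on the left. The half-turn preserves labels, so $\gamma_\pm$ crosses edges labeled $w_{i\pm1},w_{i\pm2},\dots$.

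The sides of a triangle have different labels. Hence $\gamma_+$ and $\gamma_-$ cross the same $\rho$ edges, and then enter a triangle which they do not leave through the same side. As they are disjoint, $\gamma_+$ either ends there or exits through the right-hand side, while $\gamma_-$ either ends there or exits through the left-hand side. In direction $v$, the right-hand exits are the ascents $x\to z$ and $z\to y$, and the left-hand exits are the descents $y\to z$ and $z\to x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Expand $\one^TA_v^+\one$. Terms using only diagonal entries of the matrices $E$ give $\sum\tau^h$ over the height functions without zeros. Every other nonzero term uses the off-diagonal entry of exactly one factor $E^{\nu_i}_{w_i}$. By Proposition \ref{prop:matrix} and Lemma \ref{lem:height}, it suffices to match these terms with the palindromic covers centered at $i$. By the reversal symmetry we may assume $\nu_i=+$.

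Let $\rho$ be as in Lemma \ref{lem:mismatch}. For $0\le r\le\rho$, let $\mathcal C_r$ be the set of height functions whose zero set is $[i-r,i+r]$. Define $\mathcal S_r$ by the same conditions, except that $h_{i-r-1}$ is compared with $-1$ instead of $h_{i-r}$, and $h_{i+r+1}$ is compared with $+1$ instead of $h_{i+r}$. The terms in question sum to $k_{w_i}\sum_{h\in\mathcal S_0}\tau^h$.

Let $r<\rho$, so that positions $i\pm(r+1)$ carry the same letter $s$. The values allowed for $(h_{i-r-1},h_{i+r+1})$ are as follows.
\[
\begin{array}{c|c|c}
&\text{in }\mathcal C_r&\text{in }\mathcal S_r\\\hline
s\succ w_{i+r}&(1,1)&(1,1),\ (-1,1)\\
s\prec w_{i+r}&(-1,-1)&(-1,-1),\ (-1,1)
\end{array}
\]
Replacing $(-1,1)$ by $(0,0)$ preserves $\tau^h$, and is a bijection from $\mathcal S_r\setminus\mathcal C_r$ to $\mathcal S_{r+1}$. For $r=\rho$, Lemma \ref{lem:mismatch} shows that both sets of conditions force $h_{i-\rho-1}=-1$ and $h_{i+\rho+1}=1$, whenever these positions exist. So $\mathcal S_\rho=\mathcal C_\rho$. We obtain a weight-preserving bijection from $\mathcal S_0$ to $\mathcal C_0\sqcup\dots\sqcup\mathcal C_\rho$, which proves the formula.

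In a palindrome, only the central letter occurs an odd number of times. Thus for a palindromic cover, $\tau^h$ is $\tau_{c(D)}\prod_j\tau_{w_j}$ times the square of a Laurent monomial. Since $\tau_x,\tau_y,\tau_z$ differ modulo squares, $\wt(D)$ determines $c(D)$. Terms with the same monomial therefore have the same sign.
\end{proof}

\section{Monotonicity of Super Markov Numbers}\label{sec:mono}

From now on $x=y=z=1$ and $k_x=k_y=k_z=\epsilon=\sigma\theta$, so that $\lambda_v=SM_v$.

\begin{theorem}\label{thm:mono}
Let $p/q$ and $p'/q'$ be reduced fractions in $(0,1]$. If
\[8q+7p<8q'+7p'\qquad\text{and}\qquad 5q+4p<5q'+4p',\]
then $\hat M_{p/q}<\hat M_{p'/q'}$. The statement becomes false if either hypothesis is weakened to $\le$.
\end{theorem}

In particular, the soul increases with $p$ for fixed $q$, with $q$ for fixed $p$, and with $q$ for fixed $p+q$. This answers \cite[Question 5.4]{Mus}. The same two linear forms appear for classical Markov numbers in \cite{LLRS}, where they are not optimal \cite{Gas}.

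Put $X_v=(3+3\epsilon)SM_v-\epsilon=T_v+\dot T_v\epsilon$, so that $T_v=3M_v$ and $\dot T_v=3\hat M_v+3M_v-1$. Lemma \ref{lem:exchange} becomes
\begin{gather}
X_a^2+X_b^2+X_{a+b}^2+2\epsilon(X_a+X_b+X_{a+b})=X_aX_bX_{a+b},\label{eq:Xcubic}\\
X_{a+b}+X_{a-b}=X_aX_b-2\epsilon.\label{eq:Xrec}
\end{gather}
Smooth functions extend to $\R[\epsilon]$ by Taylor's formula. Write $X_v=2\cosh\Lambda(v)$ with $\Lambda=\ell+\epsilon L$, that is,
\[\ell(v)=\operatorname{arccosh}(T_v/2),\qquad L(v)=\dot T_v\big/\sqrt{T_v^2-4}.\]
Extend $\ell$ and $L$ homogeneously to the rational points of $K$, and put $R(t_v)=L(v)/\ell(v)$. Up to scale, $\ell$ is the stable norm. Its convexity is due to Fock \cite{Fock} and McShane--Rivin \cite{MR}, and it was applied to Aigner's inequalities in \cite{McS,Gas}. We carry this approach over to $L$.

\begin{table}[h]
\begin{tabular}{c|cccccc}
$p/q$&$0/1$&$3/7$&$1/2$&$2/3$&$3/4$&$1/1$\\\hline
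$T$&3&8691&15&87&507&6\\
$\dot T$&2&63266&32&308&2510&8\\
$\ell$&0.962424&9.070043&2.703576&4.465776&6.228507&1.762747\\
$L$&0.894427&7.279485&2.152553&3.541166&4.950729&1.414214\\
$R$&0.9293&0.8026&0.7962&0.7930&0.7948&0.8023
\end{tabular}
\medskip
\caption{Values obtained from \eqref{eq:Xrec}, accurate to one unit in the last decimal place.}\label{tab}
\end{table}

\begin{lemma}\label{lem:defect}
For a Farey pair $(a,b)$ in $K$, write $\Lambda(a)+\Lambda(b)-\Lambda(a+b)=\delta+\dot\delta\epsilon$. Then $0<\delta\le9/T_{a+b}^2$ and $\dot\delta>\delta$. Moreover, $L(v)<\ell(v)$ for all primitive $v\in K$.
\end{lemma}

\begin{proof}
We have $L<\ell$ at $(1,0)$ and $(1,1)$, and $\dot\delta>\delta$ passes this inequality from $a$ and $b$ to $a+b$. So by induction we may assume it for $a$ and $b$. Put $\alpha=\Lambda(a)$, $\beta=\Lambda(b)$, $T=T_{a+b}\ge15$ and $S=T_a+T_b+T$. Equation \eqref{eq:Xcubic} says that
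\begin{equation}\label{eq:prod}
\big(2\cosh(\alpha+\beta)-X_{a+b}\big)\big(X_{a+b}-2\cosh(\alpha-\beta)\big)=4+2S\epsilon .
\end{equation}
By \eqref{eq:double}, the second factor has body at least $T/2$, so the first has body in $(0,8/T]$. Hence $0<\delta\sqrt{T^2-4}\le 8/T$, and $\delta\le9/T^2\le0.04$.

With $\xi=(\delta+\dot\delta\epsilon)/2$, the left side of \eqref{eq:prod} equals
\[16\sinh\xi\,\sinh(\alpha+\beta-\xi)\,\sinh(\alpha-\xi)\,\sinh(\beta-\xi).\]
Let $c_0,c_1,c_2$ be the hyperbolic cotangents of the bodies of the last three arguments. Each is positive and less than $\coth0.94<1.4$. Taking logarithms and comparing coefficients of $\epsilon$,
\[\frac{\dot\delta}{2}\Big(\coth\frac\delta2-c_0-c_1-c_2\Big)=\frac S2-(c_0+c_1)L(a)-(c_0+c_2)L(b).\]
Since $S/2\ge T_a+T_b$, the right side exceeds the sum of $T_v-2.8\,\ell(v)$ over $v=a,b$. This quantity exceeds $0.3$ when $T_v=3$, and exceeds $1$ when $T_v\ge6$. The bracket on the left is positive, so $\dot\delta>2.6\tanh(\delta/2)>\delta$.
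\end{proof}

\begin{lemma}\label{lem:corner}
For any Farey pair $(a,b)$, both limits $\lim_{n\to\infty}\big(\Lambda(na\pm b)-n\Lambda(a)\big)$ exist. Their sum is $j(a)+\epsilon j'(a)$, where, with $T=T_a$,
\[j(a)=-\log\Big(1-\frac4{T^2}\Big),\qquad j'(a)=\frac2T-\frac{8L(a)}{T\sqrt{T^2-4}}.\]
If $0<t_a<1$, then $j'(a)>j(a)>0$.
\end{lemma}

\begin{proof}
Solving \eqref{eq:Xrec} gives, for all $n\in\Z$,
\[X_{b+na}=P_+e^{n\Lambda(a)}+P_-e^{-n\Lambda(a)}+\frac{2\epsilon}{T-2}.\]
Substituting in \eqref{eq:Xcubic} yields $P_+P_-=X_a(X_a+2\epsilon)/(X_a^2-4)$. Both $P_\pm$ have positive body, and the two limits are $\log P_\pm$. Expanding $\log(P_+P_-)$ gives the formulas. If $0<t_a<1$, then $T\ge15$ and $L(a)<\ell(a)<\log T$. Therefore
\[j'(a)-j(a)>\frac2T-\frac{8\log T+4}{T^2-4}>0.\qedhere\]
\end{proof}

\begin{prop}\label{prop:convex}
Let $f=\ell$, or $f=L-c\ell$ with $c\le1$. Then $t\mapsto f(1,t)$ extends to a strictly convex Lipschitz function on $[0,1]$. At $t_a\in(0,1)$ its derivative jumps by $q_aj(a)$, respectively by $q_a(j'(a)-cj(a))$.
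\end{prop}

\begin{proof}
For a Farey pair $(a,b)$ in $K$, the chord over $[t_a,t_b]$ has slope $q_af(b)-q_bf(a)$. Replacing $b$ by $a+b$ lowers this slope by $q_a(f(a)+f(b)-f(a+b))$, which is positive by Lemma \ref{lem:defect}. Thus the slopes of the chords from $t_a$ to its Farey neighbors on the right decrease as the neighbors approach $t_a$. Likewise those on the left increase. By Lemma \ref{lem:corner} the limits are finite, and for $0<t_a<1$ they differ by the stated jump, which is positive.

It follows that the linear interpolation of $f(1,t)$ on any Farey sequence has strictly increasing slopes. Any three rationals in $[0,1]$ lie in a common Farey sequence, which proves strict convexity. The finite limits at $0$ and $1$ give the Lipschitz bound.
\end{proof}

Thus $\ell$ and $L$ are convex and homogeneous on $K$. Each one-sided tangent at $t_v$ gives a \emph{tangent form} $g(q,p)=g_1q+g_2p$, which equals the function at $v$ and bounds it below on $K$. As $t_v$ increases, $g_1$ decreases and $g_2$ increases.

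At slope $0$ the tangent form of $\ell$ has $g_1=\ell(1,0)$ and
\[g_2=\lim_{n\to\infty}\big(\ell(n,1)-n\ell(1,0)\big)=\log\frac{3+3\sqrt5}{2\sqrt5}=0.77510\dots.\]
At slope $1$ we have $j(1,1)=\log\frac98$ and $j'(1,1)=0$. By Lemma \ref{lem:corner} and the symmetry $X_{(q,p)}=X_{(p,q)}$, the tangent forms of $\ell$ and $L$ there are
\[\ell_1(q,p)=\frac{q+p}2\,\ell(1,1)+\frac{q-p}2\log\frac98,\qquad L_1(q,p)=\frac{q+p}{\sqrt2}.\]
In particular, every tangent form of $\ell$ satisfies
\begin{equation}\label{eq:grad}
0.9402<g_1<0.9625,\qquad 0.7751<g_2<0.8225 .
\end{equation}

\begin{prop}\label{prop:ratio}
The ratio $R$ is strictly decreasing on $[0,2/3]$ and strictly increasing on $[2/3,1]$. In particular $0.79<R<0.93$.
\end{prop}

\begin{proof}
Let $a=(3,2)$, $c=R(2/3)$ and $f=L-c\ell$, so $f(a)=0$. For $b=(1,1)$ and $b=(2,1)$, the sequence $f(b+na)$ decreases from $f(b)$, and $f(b)<0.017$ by Table \ref{tab}. The two limits sum to $j'(a)-cj(a)=0.0188\dots$, so both are positive. Hence the convex function $f(1,t)$ has a strict minimum at $2/3$, and $R(t)>R(2/3)$ for $t\ne2/3$.

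Now let $t'$ lie strictly between $t$ and $2/3$. The convex function $L-R(t)\ell$ vanishes at slope $t$ and is negative at slope $2/3$. It is therefore negative at slope $t'$, which means $R(t')<R(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $v=(q,p)$ and $v'=(q',p')$, and let $\Delta$ denote the change from $v$ to $v'$. We have $L\ge L_1>1$ at both vectors, and
\begin{equation}\label{eq:soul}
3\hat M-1=2(L-1)\sinh\ell-2e^{-\ell}.
\end{equation}
If $\Delta\ell>0$ then $\sinh\ell(v')\ge e^{\Delta\ell}\sinh\ell(v)$. So it suffices to show that
\begin{equation}\label{eq:crit}
\Delta\ell>0\qquad\text{and}\qquad e^{\Delta\ell}(L(v')-1)\ge L(v)-1.
\end{equation}
This holds whenever $\Delta\ell\ge0.19$, by Proposition \ref{prop:ratio}, because $\ell(v)>1.7$ implies
\[1.2\,\big(0.79(\ell(v)+0.19)-1\big)>0.93\,\ell(v)-1.\]

We bound $\Delta\ell$ below by applying a tangent form at $v$ to $v'-v$. If $\Delta q<0$, then $\Delta p\ge(1+5|\Delta q|)/4$, and \eqref{eq:grad} gives $\Delta\ell>0.19$. If $\Delta q\ge0$ and $\Delta q+\Delta p>0$, it gives $\Delta\ell>0.77$.

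In the remaining case, $v'-v=m(7,-8)+n(1,-1)$ with $m=-\Delta q-\Delta p\ge0$ and $n=8\Delta q+7\Delta p\ge1$. Here $\Delta q>0>\Delta p$, so the tangent forms at slope $1$ give lower bounds. Since $\ell_1(7,-8)=0.0019\ldots>0$, we get
\[\Delta\ell\ge\log\tfrac98,\qquad \Delta L\ge-m/\sqrt2 .\]
Also $L(v)\ge\sqrt2\,p\ge\sqrt2(8m+1)$. Hence $L(v')-1\ge\frac{15}{16}(L(v)-1)$, and \eqref{eq:crit} follows from $\frac98\cdot\frac{15}{16}>1$.

For sharpness, first take $v=(15,1)$ and $v'=(11,6)$. Then $5q+4p$ is unchanged and $8q+7p$ increases, but \eqref{eq:Xrec} gives
\[\hat M_{1/15}=17048642>16076512=\hat M_{6/11}.\]
Next take $v=(58,57)$ and $v'=(65,49)$, for which $8q+7p$ is unchanged and $5q+4p$ increases. The forms $\ell_1,L_1$ give $\ell(v)>101.416$ and $L(v)>81.31$. Since $v'=16(4,3)+(1,1)$, convexity and Table \ref{tab} give $\ell(v')<101.419$ and $L(v')<80.63$. As $79.63\,e^{0.003}<80<80.31$, equation \eqref{eq:soul} gives $\hat M_{57/58}>\hat M_{49/65}$.
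\end{proof}

\section{Applications to the Uniqueness Conjecture}\label{sec:unique}

\begin{theorem}\label{thm:two}
If $t<t'$ are rationals in $[0,1]$ with $SM_t=SM_{t'}$, then $3/7<t<2/3<t'$. In particular, a super Markov number arises from at most two slopes in $[0,1]$, and from only one if that slope is at most $3/7$.
\end{theorem}

\begin{proof}
The number $SM_t$ determines $X_t$, hence $\ell$ and $L$, and hence $R(t)$. By Proposition \ref{prop:ratio}, $R(t)=R(t')$ forces $t<2/3<t'$. Then $R(t)\le R(1)<R(3/7)$, so $t>3/7$.
\end{proof}

Call a primitive $v\in K$ \emph{exceptional} if $M_v=M_{v'}$ for another primitive $v'\in K$. A slope that is not exceptional is determined by its Markov number, and so by its super Markov number. Zagier \cite{Zag} proved that the number of primitive $v\in K$ with $M_v\le Y$ is asymptotic to $C(\log Y)^2$, where $C=0.1807\dots$.

\begin{theorem}\label{thm:almost}
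The number of exceptional $v$ with $M_v\le Y$ is $O\big((\log Y)^{2-1/80}\big)$. Consequently the number of distinct Markov numbers up to $Y$, and the number of distinct super Markov numbers with body up to $Y$, are both asymptotic to $C(\log Y)^2$.
\end{theorem}

The idea is that $\ell$ is extremely close to a piecewise linear function. If there were many coincidences, many of them would come from a single linear map of small height, and we show that such a map must be the identity.

Let $N$ be large, and put $Q=\lfloor N^{1/75}\rfloor$ and $H=Q^6$. All implied constants are absolute. On $K$ we have $0.96\,q\le\ell(q,p)\le1.77\,q$. Let $\mu$ be the positive measure on $(0,1)$ given by the second derivative of $\ell(1,t)$. The \emph{simplest vector} of an open interval $I\subseteq(0,1)$ is the unique primitive $u\in K$ with $t_u\in I$ and $q_u$ minimal. Its \emph{parents} are the Farey pair $(a,b)$ in $K$ with $u=a+b$. By minimality, $I\subseteq(t_a,t_b)$.

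The first lemma is a form of the flatness of the stable norm found in \cite{MR}; see also \cite{DLN}.

\begin{lemma}\label{lem:flat}
If $u$ is the simplest vector of $I$, then $\mu(\{t_u\})\asymp\mu(I)\asymp q_ue^{-2\ell(u)}$.
\end{lemma}

\begin{proof}
We have $\mu(\{t_u\})=q_uj(u)\asymp q_uT_u^{-2}$, and $T_u\asymp e^{\ell(u)}$. Let $(a,b)$ be the parents of $u$, and write $\delta(a,b)$ for the quantity $\delta$ of Lemma \ref{lem:defect}. The chord calculation in Proposition \ref{prop:convex} gives
\[\mu\big((t_a,t_b)\big)=q_a\sum_{n\ge0}\delta(a,b+na)+q_b\sum_{n\ge0}\delta(a+nb,b).\]
This is $O(q_uT_u^{-2})$ by Lemma \ref{lem:defect} and \eqref{eq:double}.
\end{proof}

A \emph{cell of order $n$} is a closed interval between consecutive terms of the Farey sequence of order $n$. There are at most $n^2$ such cells. If the endpoints have denominators $r,r'$, then $r+r'>n$ and the length is $1/(rr')\le1/n$. By Lemma \ref{lem:flat}, the interior has $\mu$-measure at most $e^{-n}$ for large $n$.

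For a cell $I$ of order $Q$, let $g_I$ be the linear form that agrees with $\ell$ at the two endpoint slopes. Then
\begin{equation}\label{eq:lin}
|g_I(v)-\ell(v)|\le q_ve^{-Q}\qquad(t_v\in I).
\end{equation}
Call $I$ \emph{resonant} if $|g_I(m)|\le N^4e^{-Q}$ for some nonzero $m\in\Z^2$ whose entries have absolute value at most $N^4$.

\begin{lemma}\label{lem:resonant}
The resonant cells have total length $O((\log N)^2/Q)$.
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, both coefficients of $g_I$ lie in $[0.7,1]$. Put $\rho_I=g_I(0,1)/g_I(1,0)$. If $I'$ lies to the right of $I$, the lines $g_I(1,t)$ and $g_{I'}(1,t)$ meet at some $t\in[0,1]$. Hence
\[\rho_{I'}-\rho_I\asymp g_{I'}(0,1)-g_I(0,1).\]
The right side is at least the mass of any atom of $\mu$ separating $I$ from $I'$. It is at most the measure of the interior of their convex hull.

If $I$ is resonant, then $\rho_I$ is within $2N^4e^{-Q}$ of a fraction with denominator at most $N^4$. Suppose two resonant cells $I,I'$ lie in one cell of order $\lceil10\log N\rceil$. Then $\rho_{I'}-\rho_I=O(N^{-10})$, so their two fractions coincide, and in fact $\rho_{I'}-\rho_I=O(N^4e^{-Q})$. An atom at a fraction of denominator at most $Q/4$ has mass $\gg e^{-0.9Q}$, so no such fraction separates $I$ from $I'$. Thus the resonant cells are covered by $O((\log N)^2)$ cells of order $\lfloor Q/4\rfloor$.
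\end{proof}

Write $\|\cdot\|$ for the distance to the nearest integer. Call a cell of order $H^6$ \emph{good} if it contains a real number $t$ with
\begin{equation}\label{eq:dio}
\|rt\|\ge\frac1{rH}\qquad(1\le r\le H^6).
\end{equation}
The other cells of that order have total length at most $\sum_{r\le H^6}2/(rH)=O((\log N)/H)$. If $r,r'$ are the endpoint denominators of a good cell, then $\|rt\|\le1/r'$, so $r'\le rH$, and symmetrically $r\le r'H$. Since $r+r'>H^6$, every fraction in a good cell has denominator at least $H^5/2$.

\begin{lemma}\label{lem:rigid}
Let $B\in GL_2(\Q)$ differ from the identity, and suppose $dB^{-1}$ is integral for some integer $1\le d\le H$. Call $v$ \emph{matched} if $v$ and $Bv$ are primitive vectors in $K$ with first coordinates at most $2N$, and $M_v=M_{Bv}$. Then a good cell contains the slopes of at most three matched vectors.
\end{lemma}

\begin{proof}
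\emph{Step 1.} Let $v_1,v_2,v_3$ be matched, with slopes $t_1<t_2<t_3$ in a good cell. Let $u$ be the simplest vector strictly between $v_1$ and $v_3$, and $u^*$ the simplest vector strictly between $Bv_1$ and $Bv_3$. We claim that $Bu=u^*$ and that $u$ is matched. Comparing with $v_2$ and $Bv_2$ shows that $q_u,q_{u^*}\le2N$.

Let $g$ be the linear form agreeing with $\ell$ at $v_1$ and $v_3$. For $t_1\le t\le t_3$,
\[(g-\ell)(1,t)=\int_{(t_1,t_3)}\frac{(\min(s,t)-t_1)(t_3-\max(s,t))}{t_3-t_1}\,d\mu(s).\]
The integrand lies in $[0,1]$, and it is at least $(2N)^{-4}$ when $t=t_2$ and $s=t_u$. Lemma \ref{lem:flat} gives
\[N^{-4}e^{-2\ell(u)}\ll(g-\ell)(v_2)\ll N^2e^{-2\ell(u)},\qquad 0\le(g-\ell)(u)\ll N^2e^{-2\ell(u)}.\]
The form $g^*=g\circ B^{-1}$ agrees with $\ell$ at $Bv_1$ and $Bv_3$, so the same estimates hold for $g^*$, $Bv_2$ and $u^*$. But $(g-\ell)(v_2)=(g^*-\ell)(Bv_2)$. Hence $e^{-2\ell(u)}$ and $e^{-2\ell(u^*)}$ agree up to a factor $O(N^6)$. With $\tilde u=B^{-1}u^*$, we obtain
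\begin{equation}\label{eq:close}
g(\tilde u-u)=\ell(u^*)-\ell(u)+O\big(N^8e^{-2\ell(u)}\big)=O(\log N).
\end{equation}
Here we used $\ell(u)\gg H^5$, which makes $N^8e^{-\ell(u)}$ tend to $0$.

Write $\tilde u-u=(r,s)/d$ with $r,s\in\Z$, and let $\tilde t\in(t_1,t_3)$ be the slope of $\tilde u$. The parents $a,b$ of $u$ have slopes in the good cell, and these slopes enclose $(t_1,t_3)$. Therefore
\[|s-r\tilde t|=d\,q_u|\tilde t-t_u|\le H\,\frac{q_a+q_b}{q_aq_b}\le4H^{-4}.\]
Since $g(1,\tilde t)\ge0.96$ and $0<g(0,1)<1$, equation \eqref{eq:close} now gives $r=O(H\log N)$, so $|r|\le H^2$. The point $t$ of \eqref{eq:dio} is within $H^{-6}$ of $\tilde t$, so $|s-rt|\le5H^{-4}<H^{-3}$. This forces $r=0$, and then $s=0$. Thus $Bu=u^*$.

Now \eqref{eq:close} gives $\ell(u^*)-\ell(u)=O(N^8e^{-2\ell(u)})$. The integers $M_u$ and $M_{u^*}$ therefore differ by $O(N^8e^{-\ell(u)})$, so they are equal. This proves the claim.

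\emph{Step 2.} Suppose $v_1,\dots,v_4$ are matched, with increasing slopes in a good cell. By Step 1, the simplest vector $u$ between $v_1$ and $v_4$ is matched, and $Bu$ is the simplest vector between $Bv_1$ and $Bv_4$. Either $t_u<t_{v_3}$ or $t_u>t_{v_2}$. The two cases are symmetric, so assume the first. Applying Step 1 to $u,v_3,v_4$, the simplest vector $u'$ between $u$ and $v_4$ is matched, and $Bu'$ is the simplest vector between $Bu$ and $Bv_4$.

The slopes of $u$ and $u'$ are consecutive in the Farey sequence of order $q_{u'}$. So $u,u'$ form a Farey pair in some order, and likewise so do $Bu,Bu'$. These pairs have the same two distinct Markov numbers. By the last paragraph of Section \ref{sec:prelim}, $Bu=u$ and $Bu'=u'$. Thus $B$ is the identity, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Take $N=\log(3Y)$, so that $M_v\le Y$ implies $q_v\le2N$. Choose a permutation $v\mapsto v'$ of the exceptional vectors with $M_v\le Y$ that preserves $M$ and has no fixed point.

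A union of $m$ intervals of total length $\eta$ contains $O(\eta N^2+mN)$ fractions of denominator at most $2N$. Discard each $v$ whose slope lies in a resonant cell, or in a cell of order $H^6$ that is not good. By Lemma \ref{lem:resonant}, and since $H^{12}\le N/Q$, this discards $O(N^2(\log N)^2/Q)$ vectors.

Sort the remaining $v$ into at most $Q^4$ groups, according to cells $I,I'$ of order $Q$ containing $t_v,t_{v'}$. We claim that each group has at most $N^2/Q^5$ members.

First, the vectors $(v,v')\in\Z^4$ of a group span a space of dimension at most two. Indeed, suppose three of them were independent. Distinct primitive vectors in $K$ are not parallel, so Cramer's rule gives a nontrivial relation $\sum n_iv_i'=0$ with integers $n_i=O(N^2)$. Then $\sum n_iv_i$ is nonzero and has entries $O(N^3)$. Since $\ell(v_i)=\ell(v_i')$, equation \eqref{eq:lin} gives
\[g_I\Big(\sum n_iv_i\Big)=\sum n_i\big(g_I(v_i)-g_{I'}(v_i')\big)=O(N^3e^{-Q}).\]
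This would make $I$ resonant.

Now suppose a group has more than $N^2/Q^5$ members. They span a plane $\Pi$ that projects isomorphically onto both factors of $\R^2\times\R^2$. So $\Pi$ is the graph of some $B\in GL_2(\Q)$, which is not the identity. The lattice $\Pi\cap\Z^4$ has more than $N^2/Q^5$ points, not all collinear, in a convex region of area $O(N^2)$. By Pick's theorem its covolume is $O(Q^5)$.

Write a basis of this lattice as the columns of $\binom{V}{V'}$, with $2\times2$ blocks. Then $B^{-1}=V(V')^{-1}$, and $|\det V'|$ is at most the covolume, hence at most $H$. All members of the group are matched for $B$ and have slopes in good cells. Lemma \ref{lem:rigid} bounds their number by $3H^{12}<N^2/Q^5$. This contradiction proves the claim.

In total there are $O(N^2(\log N)^2/Q)=O(N^{2-1/80})$ exceptional vectors with $M_v\le Y$. The last assertion of the theorem follows from Zagier's asymptotic.
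\end{proof}

\section{Open questions related to uniqueness}\label{sec:open}

Theorems \ref{thm:two} and \ref{thm:almost} stop short of the following statement, which would also follow from Frobenius' conjecture.

\begin{conj}
The map $p/q\mapsto SM_{p/q}$ is injective on $\Q\cap[0,1]$.
\end{conj}

What remains is to exclude a sparse set of coincidences between a slope in $(3/7,2/3)$ and a slope in $(2/3,1)$. The ratio $R$ does turn around at $2/3$, and Lemma \ref{lem:rigid} needs several coincidences at once, so neither argument rules out an isolated one.

\begin{question}
We have not optimized the exponent in Theorem \ref{thm:almost}. A super coincidence satisfies two equations, one for $\ell$ and one for $L$. Can the second be used to show that there are $O((\log Y)^{\eta})$ super coincidences with body at most $Y$, for every $\eta>0$?
\end{question}

\end{document}
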